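\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Real}{\mathbf{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cs}{\mathsf{CountSketch}}
\newcommand{\low}{\mathsf{Low}}
\newcommand{\high}{\mathsf{High}}
\newcommand{\Ilow}{I_{\mathrm{low}}}
\newcommand{\Ihigh}{I_{\mathrm{high}}}
\newcommand{\hpsi}{\widehat{\psi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Fast Moment Estimation from Three CountSketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kane, Nelson, Porat, and Woodruff that the $p$th frequency moment, $0<p<2$, can be $(1\pm\eps)$-approximated in a turnstile stream in optimal space with update time polylogarithmic in $1/\eps$. Our algorithm keeps three hash tables and changes one counter of each per update. It uses neither heavy hitters nor stable distributions. It also lowers the update time from $O(\log^2(1/\eps)\log\log(1/\eps))$ to $O(\log(1/\eps))$.
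\end{abstract}

\section{Introduction}\label{sec:intro}

Frequency moments have been a basic test case for streaming algorithms since the work of Alon, Matias, and Szegedy \cite{AMS99}. In the turnstile version of the problem, a vector $x\in\mathbb{Z}^n$, initially zero, receives at most $m$ updates $x_j\leftarrow x_j+\Delta$ with $|\Delta|\le M$. Afterwards we must output, with probability at least $2/3$, a number within a factor $1\pm\eps$ of $F_p=\|x\|_p^p=\sum_j|x_j|^p$. An algorithm is judged by its space, its time per update, and its time to report the answer.

For $0<p<2$, Kane, Nelson, and Woodruff \cite{KNW10} showed that $O(\eps^{-2}\log(mM)+\log\log n)$ bits suffice, and that this is optimal for almost all settings of the parameters. Their algorithm touches $\Theta(\eps^{-2})$ counters on every update. Kane, Nelson, Porat, and Woodruff \cite{KNPW11} achieved the same space with update time $O(\log^2(1/\eps)\log\log(1/\eps))$ and reporting time $O(\eps^{-2}\log^2(1/\eps)\log\log(1/\eps))$, by combining several intricate data structures. For $p=2$, in contrast, a single hash table is enough, and its analysis is one variance calculation \cite{CCF02,TZ04}. We show that the case $p<2$ can be treated in much the same way.

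\medskip
\noindent\textbf{Our Contribution: }
We reprove the theorem of \cite{KNPW11}, for all $0<p<2$ and $0<\eps<1/2$, with the same space, worst-case update time $O(\log(1/\eps))$, and reporting time $O(\eps^{-2}\log^2(1/\eps))$; see Theorem~\ref{thm:main} and Figure~\ref{fig:prev}. The sketch consists of three $\cs$ tables, and all hash functions are random polynomials evaluated by Horner's rule. The only probabilistic tool we use beyond the inequalities of Markov, Chebyshev, and Jensen is the Efron--Stein inequality.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|llll|}
\hline
Paper & Space & Update time & Range\\ \hline
\cite{CCF02,TZ04} & $O(\eps^{-2}\log(mM))$ & $O(1)$ & $p=2$\\ \hline
\cite{KNW10} & $O(\eps^{-2}\log(mM))$ & $\eps^{-2}\,\mathrm{polylog}(1/\eps)$ & $0<p<2$\\ \hline
\cite{KNPW11} & $O(\eps^{-2}\log(mM))$ & $O(\log^2(1/\eps)\log\log(1/\eps))$ & $0<p<2$\\ \hline
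\cite{KPTW23} & $O(\eps^{-2}\log n)$ & $O(\log n)$ & $0<p<2$, $\eps\le n^{-\Omega(1)}$\\ \hline
this work & $O(\eps^{-2}\log(mM))$ & $O(\log(1/\eps))$ & $0<p<2$\\ \hline
\end{tabular}
\caption{Space-optimal algorithms for $F_p$. An additive $O(\log\log n)$ is omitted from the space bounds, and \cite{KPTW23} assumes $m,M\le\mathrm{poly}(n)$.}\label{fig:prev}
\end{figure}

\subsection{Previous Work}

Indyk \cite{Indyk06} introduced dense $p$-stable sketches for $0<p<2$, and Li \cite{Li08} gave an unbiased geometric mean estimator for them. Nelson and Woodruff \cite{NW10} obtained fast updates for $p=1$ by treating heavy and light coordinates separately, and \cite{KNPW11} follows that plan. It finds the heavy coordinates by a dyadic search and estimates their contribution with a sketch built from roots of unity. For the light coordinates it derandomizes Li's estimator by FT-mollification, and speeds it up with uniform hashing and batched multipoint evaluation. A dimension reduction and a balancing argument then bring the space down to the optimum. Kacham, Pagh, Thorup, and Woodruff \cite{KPTW23} kept the heavy/light architecture and added a new pseudorandom generator, obtaining logarithmic update time when $\eps$ is polynomially small. Our proof needs none of these components.

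The work closest to ours in method is that of Wang \cite{Wang24}; see also Pettie and Wang \cite{PW25}. Wang writes $F_p$ as an integral of the \emph{harmonic moments} $\sum_j(1-\cos(tx_j))$ and estimates all of these from one sketch. That sketch has logarithmically many Poisson subsampling levels, takes $O(\eps^{-2}\log^2(nM/\eps))$ bits, and assumes a random oracle. We use the same integral, as well as Cohen's observation \cite{Cohen17} that correlated estimates of small relative error can safely be integrated. What we add is that a constant number of ordinary hash tables can replace all the levels.

Several other ingredients have earlier sources. The logarithm of an average of cosines was used for dense stable sketches in \cite{KNW10} and by Ganguly and Kar \cite{GK10}. Taking a logarithm to correct for collisions is the idea behind linear counting \cite{WVT90}, and behind decompounding in statistics \cite{vEGS07}. Scaling coordinates by inverse powers of uniform variables comes from precision sampling \cite{AKO11}. Lemma~\ref{lem:fool} is an easy relative of \cite[Lemma 4.1]{GKM15}. Its proof uses a reduction modulo $2\pi$, which \cite{GK10} applies to a whole sum and we apply to each summand. Summing a series by sampling a random term is a classical Monte Carlo device \cite{FL50}.

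\subsection{Overview of our approach}

For a real vector $v$ of any length, let
\[
\psi(v)=\sum_j(1-\cos v_j).
\]
The constant $c_p=\int_0^\infty(1-\cos t)\,t^{-1-p}\,dt$ is finite and positive for $0<p<2$. A change of variables in each coordinate gives
\begin{equation}\label{eq:integral}
c_p\|x\|_p^p=\underbrace{\int_0^1\psi(tx)\,\frac{dt}{t^{1+p}}}_{\Ilow(x)}+\underbrace{\int_1^\infty\psi(tx)\,\frac{dt}{t^{1+p}}}_{\Ihigh(x)} .
\end{equation}

Our main observation is that a $\cs$ of $v$ with $B$ counters estimates $\psi(v)$ with \emph{relative} error $O(1/\sqrt B)$ whenever $\psi(v)\le B$. Take $B=\Theta(\eps^{-2})$, and suppose $x$ has been rescaled so that $\|x\|_p^p$ is a small constant times $B$.

For every $t\le1$ we then have $\psi(tx)\le B$. By linearity, one sketch of $x$ is a sketch of every $tx$, so it estimates the whole integrand of $\Ilow$ with small relative error. Heavy coordinates, and collisions between them, need no special treatment.

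The integral $\Ihigh$ is, up to a factor $p$, the expectation of $\psi(tx)$ for a random $t\ge1$. Since $\psi$ is a sum over coordinates, each coordinate may draw its own $t$. So it suffices to estimate $\psi(Wx)$ for one random diagonal matrix $W$, which takes a second sketch. A third sketch tells us how to rescale $x$.

\subsection{Notation}\label{sec:notation}

We regard $p\in(0,2)$ as fixed, and implied constants may depend on $p$ but on nothing else. We write $[n]=\{1,\dots,n\}$ and $i=\sqrt{-1}$, and $a\pm b$ denotes a number in $[a-b,a+b]$. We often use $\|v\|_2\le\|v\|_p$ and
\begin{equation}\label{eq:cos}
0\le1-\cos u\le\min\{2,u^2/2\}\le2|u|^p .
\end{equation}
Let $B=\Theta(\eps^{-2})$ be a power of two, with a sufficiently large implied constant. Set
\[
\tau=B^{-2/(p(2-p))},\qquad \gamma=\frac1{1600(1+c_p)},
\]
and let $k=O(\log B)$ be the least even integer with $B\,2^{-k/2}\le\tau^p$. We call a real vector $x$ \emph{small} if $\|x\|_p^p\le\gamma B$.

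As in \cite{KNPW11}, space is counted in bits and time on a word RAM with words of $\Omega(\log(nmM))$ bits, and we make two standard reductions. First, FKS hashing \cite{FKS84} (see \cite[Section A.1.1]{KNW10}) gives a random map $[n]\to[O(m^2)]$ that takes $O(\log m+\log\log n)$ bits, is evaluated in constant time, and is injective on any fixed $m$ indices with probability $0.99$. So we may assume $n=O(m^2)$. Second, we may assume $\eps\ge1/n$, since otherwise storing $x$ itself meets all our bounds. Hence $\log(nmM/\eps)=O(\log(mM))$.

\subsection{Organization}

Section~\ref{sec:single} shows how to estimate $\psi$. Sections~\ref{sec:low} and~\ref{sec:high} estimate $\Ilow$ and $\Ihigh$ for small vectors, and Section~\ref{sec:final} proves the main theorem. These sections use exact real numbers and exactly uniform hash values. Appendix~\ref{app:ram} carries out the rounding.

\section{Estimating a single harmonic moment}\label{sec:single}

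Let $h:[n]\to[B]$ and $\sigma:[n]\to\{-1,1\}$ be independent of each other, each with uniform, $k$-wise independent values. The $\cs$ \cite{CCF02} of $v\in\R^n$ is the vector $Sv\in\R^B$ given by
\[
(Sv)_b=\sum_{j:\,h(j)=b}\sigma(j)v_j .
\]
Our estimate of $\psi(v)$ is $\hpsi(Sv)$, where
\[
\hpsi(y)=-B\ln\bigl(1-\min\{\psi(y)/B,\,3/4\}\bigr).
\]

We need one lemma on bounded independence, and the Efron--Stein inequality in the following form.

\begin{lemma}[Efron--Stein; see {\cite[Theorem 3.1]{BLM13}}]\label{lem:es}
Let $f$ be a bounded function of $n$ independent random variables, and for each $j$ let $f_j$ be a bounded function of all of them but the $j$th. Then $\Var[f]\le\sum_j\E[(f-f_j)^2]$.
\end{lemma}

\begin{lemma}\label{lem:fool}
Let $X_1,\dots,X_n$ be $k$-wise independent, symmetric real random variables such that $\sum_j\E[1-\cos X_j]\le4$. Let $Z$ be their sum, and let $Z'$ be the sum of fully independent variables with the same marginals. Then $|\E\cos Z-\E\cos Z'|=O(2^{-k})$.
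\end{lemma}
\begin{proof}
Apply to each summand an odd function $\rho:\R\to[-\pi,\pi]$ with $\rho(u)\equiv u\pmod{2\pi}$. This preserves symmetry, independence, and every cosine in the statement. So we may assume $|X_j|\le\pi$.

The first $k$ moments of $Z$ and $Z'$ agree. Since $k$ is even, $\cos u$ differs from its Taylor polynomial of degree $k-1$ by at most $u^k/k!$, and $u^k/k!\le2^{-k}\cosh(2u)$. Therefore
\[
|\E\cos Z-\E\cos Z'|\le\frac{2\,\E[(Z')^k]}{k!}\le2^{1-k}\,\E\cosh(2Z')=2^{1-k}\prod_j\E\cosh(2X_j),
\]
where the last step uses symmetry. On $[-\pi,\pi]$ we have $\cosh(2u)\le1+C_0(1-\cos u)$ for an absolute constant $C_0$, so the product is at most $e^{4C_0}$.
\end{proof}

\begin{theorem}\label{thm:key}
If $\psi(v)\le B$, then $\E\,|\hpsi(Sv)-\psi(v)|=O\bigl(\psi(v)/\sqrt B+\tau^p\bigr)$.
\end{theorem}
\begin{proof}
Write $y=Sv$, $\psi_j=1-\cos v_j$, $\lambda=\psi(v)/B\le1$, and $\mu=B(1-e^{-\lambda})$. The function $s\mapsto-B\ln(1-\min\{s/B,3/4\})$ is $4$-Lipschitz. It maps $\psi(y)$ to $\hpsi(y)$, and it maps $\mu$ to $\psi(v)$ because $1-e^{-1}<3/4$. So it suffices to prove
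\begin{equation}\label{eq:mse}
\E[(\psi(y)-\mu)^2]\le5B\lambda^2+O(B^22^{-k}).
\end{equation}
For the first two steps, suppose that $h$ and $\sigma$ are fully independent.

\medskip\noindent\textbf{Mean.}
For each $b$ we have $\E\cos y_b=\E e^{iy_b}=\prod_j(1-\psi_j/B)$. Comparing this with $e^{-\lambda}=\prod_je^{-\psi_j/B}$ one factor at a time gives a difference of at most $\sum_j\psi_j^2/(2B^2)\le\lambda/B$. Hence $|\E\psi(y)-\mu|\le\lambda$.

\medskip\noindent\textbf{Variance.}
Fix $j$, and let $y'$ be the sketch of $v$ with coordinate $j$ set to zero. Then $f_j=\psi(y')+\psi_j$ does not depend on $(h(j),\sigma(j))$. The vectors $y$ and $y'$ differ only in counter $h(j)$. With $\alpha=y'_{h(j)}$ and $\beta=\sigma(j)v_j$,
\[
\psi(y)-f_j=\cos\alpha+\cos\beta-\cos(\alpha+\beta)-1=-\Real\bigl[(1-e^{i\alpha})(1-e^{i\beta})\bigr].
\]
Since $|1-e^{iu}|^2=2(1-\cos u)$, we get $(\psi(y)-f_j)^2\le4(1-\cos\alpha)\psi_j$. Also $\E[1-\cos\alpha]=1-\prod_{j'\ne j}(1-\psi_{j'}/B)\le\lambda$. Lemma~\ref{lem:es} now gives $\Var[\psi(y)]\le4\lambda\sum_j\psi_j=4B\lambda^2$. Thus under full independence the left side of \eqref{eq:mse} is at most $5B\lambda^2$.

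\medskip\noindent\textbf{Bounded independence.}
Expand $(\psi(y)-\mu)^2=(B-\mu-\sum_b\cos y_b)^2$. The result is a linear combination of $1$, the $\cos y_b$, and the $\cos(y_b\pm y_{b'})$, whose coefficients have total absolute value at most $4B^2$. Each $y_b$ or $y_b\pm y_{b'}$ is a sum of $k$-wise independent symmetric variables $X_j$, one for each coordinate. They satisfy $\E[1-\cos X_j]\le4\psi_j/B$; for $y_b+y_b$ this uses $1-\cos2u\le4(1-\cos u)$. By Lemma~\ref{lem:fool}, passing from full to $k$-wise independence changes the expectation of each cosine by $O(2^{-k})$. This proves \eqref{eq:mse}.
\end{proof}

\section{Estimating the contribution from low harmonics}\label{sec:low}

The data structure $\low$ stores $y=Sx$. We first show that the quantity
\[
J(y)=\int_\tau^1\hpsi(ty)\,\frac{dt}{t^{1+p}}
\]
is close to $\Ilow(x)$, and then show how to evaluate it quickly.

\begin{lemma}\label{lem:J}
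If $x$ is small, then $\E\,|J(y)-\Ilow(x)|=O(\sqrt B)$ and $\Pr[\|y\|_p^p>B/16]\le0.01$.
\end{lemma}
\begin{proof}
For $t\le1$ we have $\psi(tx)\le2\|x\|_p^p\le B$, so Theorem~\ref{thm:key} applies to $tx$, whose sketch is $ty$. For $t<\tau$ we use $\psi(tx)\le t^2\|x\|_2^2\le t^2B^{2/p}$ instead. By \eqref{eq:integral} and the choice of $\tau$,
\[
\E\,|J(y)-\Ilow(x)|\le\int_\tau^1O\Bigl(\frac{\psi(tx)}{\sqrt B}+\tau^p\Bigr)\frac{dt}{t^{1+p}}+\frac{B^{2/p}\tau^{2-p}}{2-p}=O\Bigl(\frac{\|x\|_p^p}{\sqrt B}+1\Bigr)=O(\sqrt B).
\]
For fixed $h$, Jensen's inequality gives $\E_\sigma|y_b|^p\le(\sum_{h(j)=b}x_j^2)^{p/2}\le\sum_{h(j)=b}|x_j|^p$. So $\E\|y\|_p^p\le B/1600$, and Markov's inequality gives the second claim.
\end{proof}

\begin{lemma}\label{lem:report}
Given $y\in\R^B$ with $\|y\|_p^p\le B/16$, a randomized procedure outputs $J(y)\pm O(\sqrt B)$ with probability at least $0.98$. It uses $O(B\log B)$ arithmetic operations and evaluations of elementary functions in the worst case.
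\end{lemma}
\begin{proof}
For $t\le1$ let $a(t)=\psi(ty)/B$, which is at most $1/8$ by \eqref{eq:cos}. Then
\[
\hpsi(ty)=B\sum_{r\ge1}\frac{a(t)^r}r\le2\psi(ty),
\]
and in particular $J(y)\le2c_p\|y\|_p^p=O(B)$. We will sample a value of $t$ and a term of this series.

First we build a bounded, unbiased estimator of $a(t)$. Choose positive integers $w_b$ with $16|y_b|^p\le w_b\le16|y_b|^p+2$, so that $\sum_bw_b\le3B$. In an array of $4B$ cells, write each index $b$ in $w_b$ cells and leave the other cells blank. To \emph{draw} at $t$, pick a uniformly random cell, and return $A=4(1-\cos(ty_b))/w_b$ if it holds $b$ and $A=0$ if it is blank. Then $\E A=a(t)$, and $0\le2A\le t^p$ by \eqref{eq:cos}.

Let $\Lambda=\ln(1/\tau)=O(\log B)$. Pick $\xi$ uniformly in $[0,1]$ and put $t=\tau^\xi$, which has density $1/(\Lambda t)$ on $[\tau,1]$. Pick $r\ge1$ with probability $2^{-r}$, make $r$ independent draws $A_1,\dots,A_r$ at $t$, and set
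\[
Y=\frac{\Lambda}{r\,t^p}\prod_{s=1}^r(2A_s).
\]
Then $0\le Y\le\Lambda$ and
\[
\E Y=\int_\tau^1\sum_{r\ge1}\frac{a(t)^r}r\,\frac{dt}{t^{1+p}}=\frac{J(y)}B=O(1),
\]
so $\Var[Y]\le\Lambda\,\E Y=O(\Lambda)$. Output $B$ times the average of $N=\lceil B\Lambda\rceil$ independent copies of $Y$. This has mean $J(y)$ and variance $O(B)$, so its error is $O(\sqrt B)$ with probability $0.99$. The expected number of draws is $2N$. We give up if it exceeds $200N$, which happens with probability at most $0.01$.
\end{proof}

Let $\low(y)$ denote the output of this procedure, which also gives up if the $w_b$ do not fit in the array. The two lemmas, Markov's inequality, and a union bound yield the following.

\begin{theorem}\label{thm:low}
If $x$ is small, then $\low(Sx)=\Ilow(x)\pm O(\sqrt B)$ with probability at least $0.96$.
\end{theorem}

\section{Estimating the contribution from high harmonics}\label{sec:high}

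Let $U_1,\dots,U_n$ be uniform in $(0,1]$, pairwise independent, and independent of $S$. Let $W$ be the diagonal matrix with entries $W_j=U_j^{-1/p}$. Each $W_j$ has density $p\,t^{-1-p}$ on $[1,\infty)$. The data structure $\high$ stores $z=SWx$. In this section we write $v=Wx$.

\begin{theorem}\label{thm:high}
If $x$ is small, then $\hpsi(z)/p=\Ihigh(x)\pm O(\sqrt B)$ with probability at least $0.97$.
\end{theorem}
\begin{proof}
We have $\E\psi(v)=p\,\Ihigh(x)\le pc_p\gamma B\le B/100$. As $\psi(v)$ is a sum of pairwise independent terms in $[0,2]$, its variance is at most $2\E\psi(v)\le B$. So with probability at least $0.98$, both $\psi(v)\le B$ and $\psi(v)=p\,\Ihigh(x)\pm10\sqrt B$. For any such $W$, Theorem~\ref{thm:key} and Markov's inequality give $\hpsi(z)=\psi(v)\pm O(\sqrt B)$ with probability $0.99$ over $S$.
\end{proof}

The same data structure gives a rough estimate of $\|x\|_p$, whether or not $x$ is small. We use the familiar fact \cite{CCF02,TZ04} that for any fixed $u\in\R^n$,
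\begin{equation}\label{eq:f2}
\E\|Su\|_2^2=\|u\|_2^2\qquad\text{and}\qquad\Var[\|Su\|_2^2]\le2\|u\|_2^4/B .
\end{equation}
This holds because $\|Su\|_2^2-\|u\|_2^2=2\sum_{j<j'}\one_{h(j)=h(j')}\sigma(j)\sigma(j')u_ju_{j'}$, and the summands are uncorrelated and have mean zero.

\begin{lemma}\label{lem:scale}
There is a constant $C$, depending only on $p$, such that for every $x$, with probability at least $0.97$, both $\|v\|_2$ and $\|z\|_2$ lie in $[\|x\|_p/C,\ C\|x\|_p]$.
\end{lemma}
\begin{proof}
Assume $x\ne0$. For any $s>0$,
\[
\Pr[\|v\|_2\ge s]\le\sum_j\E\min\Bigl\{1,\frac{v_j^2}{s^2}\Bigr\}\le\sum_j\int_0^\infty\min\Bigl\{1,\frac{t^2x_j^2}{s^2}\Bigr\}\frac{p\,dt}{t^{1+p}}=\frac2{2-p}\cdot\frac{\|x\|_p^p}{s^p},
\]
which is $0.01$ for some $s=O(\|x\|_p)$.

For the lower bound take $s^p=\|x\|_p^p/100$. If some $|x_j|\ge s$, then $\|v\|_2\ge s$ always. Otherwise the number of $j$ with $|v_j|\ge s$ has mean $\sum_j|x_j|^p/s^p=100$ and variance at most $100$, so it is nonzero with probability at least $0.99$.

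Finally, \eqref{eq:f2} gives $\|z\|_2^2=(1\pm\frac12)\|v\|_2^2$ with probability at least $1-8/B\ge0.99$.
\end{proof}

\section{The complete algorithm}\label{sec:final}

We maintain one copy of $\low$ and two copies of $\high$, all independent. Call their tables $y$, $z$, and $z'$. On the update $x_j\leftarrow x_j+\Delta$, each structure uses its own hash functions to add $\sigma(j)\Delta$ (for $\low$) or $\sigma(j)W_j\Delta$ (for $\high$) to its counter $h(j)$.

At the end of the stream, we output $0$ if $z'=0$. Otherwise we put $T_0=(\gamma B)^{1/p}/(C\|z'\|_2)$, choose a power of two $T\in[T_0/8,T_0]$ by looking only at $z'$, and output
\begin{equation}\label{eq:output}
\frac{\low(Ty)+\hpsi(Tz)/p}{c_p\,T^p}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $0<p<2$ and $0<\eps<1/2$, there is a one-pass turnstile algorithm that outputs $(1\pm\eps)\|x\|_p^p$ with probability at least $2/3$ and uses $O(\eps^{-2}\log(mM)+\log\log n)$ bits of space. In the worst case, its update time is $O(\log(1/\eps))$ and its reporting time is $O(\eps^{-2}\log^2(1/\eps))$.
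\end{theorem}
\begin{proof}
If $x=0$, the output is $0$. Otherwise, by Lemma~\ref{lem:scale}, with probability at least $0.97$ we have $z'\ne0$ and
\[
\gamma B/(8C^2)^p\le\|Tx\|_p^p\le\gamma B .
\]
Condition on such a $T$. The first two structures are independent of $T$, and by linearity $Ty$ and $Tz$ are their tables for the small vector $Tx$. By Theorems~\ref{thm:low} and~\ref{thm:high} and the identity \eqref{eq:integral}, with probability at least $0.93$ the numerator of \eqref{eq:output} is $c_p\|Tx\|_p^p\pm O(\sqrt B)$. Since $\|Tx\|_p^p=\Omega(B)$, the output is $(1\pm O(1/\sqrt B))\|x\|_p^p$. This is $(1\pm\eps)\|x\|_p^p$ when the constant in $B=\Theta(\eps^{-2})$ is large enough. The success probability so far is at least $0.9$.

Appendix~\ref{app:ram} shows that counters and hash coefficients can be stored in $O(\log(nmM/\eps))$ bits each, and that a hash value, a multiplier $W_j$, or an elementary function can be computed accurately enough in time $O(\log B)$. This adds $O(1)$ to the error in the numerator and at most $0.11$ to the failure probability. The universe reduction of Section~\ref{sec:notation} adds $0.01$ more, so the algorithm succeeds with probability greater than $2/3$.

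We store $3B$ counters, $O(k)$ hash coefficients, and, while reporting, an array of $O(B\log B)$ bits. By Section~\ref{sec:notation}, the total is $O(\eps^{-2}\log(mM)+\log\log n)$ bits. An update computes a constant number of hash values and multipliers, in time $O(\log B)$. Reporting is dominated by Lemma~\ref{lem:report} and takes time $O(B\log^2B)$.
\end{proof}

\appendix
\section{Implementation on a word RAM}\label{app:ram}

We couple the implemented algorithm with the exact one analyzed above. Let $\eta=B^{-\lceil1+1/p\rceil}$, and fix a prime $P=\Theta(n/\eta)$ with $P\ge1000\,n/\eta$. All numbers below fit in $O(1)$ words. Constants such as $\pi$, $\ln2$, $1/p$, and $c_p$ are prepared to that precision before the stream begins.

\medskip\noindent\textbf{Elementary functions.}
For any constant $c$, we can compute $\cos$ and $\ln$ with additive error $B^{-c}$, and exponentials and powers with relative error $B^{-c}$, in time $O(\log B)$. We first reduce the argument, either modulo $2\pi$ or by splitting off a binary exponent. This takes constant time, since the leading bit of a word can be found in constant time \cite{FW93}. We then sum $O(\log B)$ terms of a power series.

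\medskip\noindent\textbf{Hash functions.}
Each of the six functions $h,\sigma$ is a random polynomial of degree less than $k$ over $\mathbb{F}_P$, with its value reduced modulo $B$ or modulo $2$. Evaluation takes time $O(k)$. In the analysis, replace any polynomial value that is at least $B\lfloor P/B\rfloor$ by a fresh uniform value below that threshold. The resulting hash values are exactly uniform and $k$-wise independent. A replacement occurs with probability at most $6nB/P\le0.01$.

\medskip\noindent\textbf{Multipliers.}
A random affine function over $\mathbb{F}_P$ gives uniform, pairwise independent $u_j\in[P]$. In place of $W_j$ we use a deterministically computed integer multiple $\widetilde W_j$ of $\eta$ that equals $(1\pm O(\eta))(P/u_j)^{1/p}$. Every counter is then an integer multiple of $\eta$ of magnitude $O(mMP^{1/p})$, and is stored exactly in $O(\log(nmM/\eps))$ bits.

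In the analysis, let $U_j=(u_j-\theta_j)/P$ with independent uniform $\theta_j\in[0,1)$. These $U_j$ have the distribution required in Section~\ref{sec:high}. Except with probability $n/(\eta P)\le0.01$, every $u_j$ is at least $1/\eta$, and then $\widetilde W_j=(1\pm O(\eta))W_j$ for all $j$. The stored table $\tilde z$ differs from the exact table $z$ by $S(\widetilde W-W)x$. So by \eqref{eq:f2}, Markov's inequality, and Lemma~\ref{lem:scale}, with probability at least $0.95$,
\[
\|\tilde z-z\|_2=O(\eta\|Wx\|_2)=O(\eta\|x\|_p).
\]
The same holds for $z'$. Hence the third structure gives $\|z'\|_2$ up to a factor $1\pm O(\eta)$, which is enough to choose $T$ without looking at the other two. Since $\hpsi$ is $4$-Lipschitz in the $\ell_1$ norm and $\|Tx\|_p\le B^{1/p}$,
\[
|\hpsi(T\tilde z)-\hpsi(Tz)|\le4\sqrt B\cdot O(\eta B^{1/p})=O(1).
\]
The failure probabilities in this appendix total at most $0.01+2\cdot0.05=0.11$.

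\medskip\noindent\textbf{Reporting.}
The vectors $Ty$ and $T\tilde z$ are known exactly, because $T$ is a power of two. In Lemma~\ref{lem:report}, the slack in the definition of $w_b$ lets us choose it from an approximation to $|y_b|^p$. We truncate $\xi$ to $O(\log B)$ bits and compute $t$ with relative error $B^{-c}$. Under the hypothesis of that lemma $|y_b|\le B^{1/p}$, so each draw is computed with error $O(B^{1/p-c})$. Each $Y$ is a product of at most $200N$ factors in $[0,1]$ and one factor of size at most $\Lambda\tau^{-p}=B^{O(1)}$, so it is computed with error $B^{O(1)-c}$. For a large enough constant $c$, rounding therefore changes $\low(Ty)$ by $O(1)$, and the same is true of $\hpsi(T\tilde z)$. The final division in \eqref{eq:output} is carried out with relative error $1/B$.

\end{document}
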